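\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Domains of attraction in a merging-splitting model\\ of animal group size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a merging-splitting model of animal group size, Liu, Niethammer and Pego
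({\it J.~Stat.~Phys.}~175 (2019) 1311) proved that distributions with a
power-law tail spread self-similarly, and asked whether regular variation of
the tail is necessary or sufficient for this. We show that it is sufficient but
not necessary. A solution converges under some rescaling of size if and only if
the initial mass in groups of size at most $x$ is $x^{1-\alpha+o(1)}$ for some
$\alpha\in(0,1]$, and the convergence then holds in total variation. If one
assumes only a finite moment of some positive order, the solution is still
asymptotically self-similar, with a time-dependent exponent, outside a set of
times of density zero. We also classify all eternal solutions and all
subsequential scaling limits.
\end{abstract}

\noindent{\bf Key words:} Coagulation-fragmentation, self-similarity, regular
variation, eternal solutions, Bernstein functions.

\medskip
\noindent{\bf AMS Subject classification:} 45J05, 45M05, 92D50, 35C06, 44A10.

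\section{Introduction}

Niwa \cite{Niwa} proposed to explain the observed sizes of fish schools by a
process in which groups merge and split at rates independent of their size; see
also \cite{MJS}. Degond, Liu and Pego \cite{DLP} studied two
coagulation-fragmentation equations for this process, one with continuous and
one with discrete sizes. Although detailed balance fails, they showed by means
of Bernstein functions that solutions of finite mass tend to equilibrium. For
recent work on steady states of such equations without detailed balance, see
\cite{BT,Krapivsky}.

The case of infinite mass was taken up by Liu, Niethammer and Pego \cite{LNP}.
They constructed a self-similar solution for each $\alpha\in(0,1)$, and proved
that it attracts, in the narrow topology, the data whose cumulative mass is
asymptotic to a constant multiple of $x^{1-\alpha}$. For pure coagulation the
domains of attraction are characterized by regular variation \cite{MP04}. At
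the end of \cite[Sec.~4]{LNP} it is left open whether that condition is
sufficient, or necessary, when splitting is present.

In this paper we determine the domains of attraction for both models. They are
much larger than regular variation would suggest: all that matters is that the
logarithm of the cumulative mass, divided by $\log x$, has a limit smaller than
$1$. We identify the scale, include the endpoint $\alpha=1$, and strengthen
narrow convergence to convergence in total variation. We then consider data
that lie in no domain of attraction. Their subsequential limits form an
infinite-dimensional family, which we describe completely. Nevertheless, under
a weak moment assumption the solution is close to a self-similar profile at
most large times.

Two other lines of work are close to ours. When the number of groups is $1$,
the continuous model is a kinetic equation of the type studied in
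\cite{BCG,BL,BBM,BKM}. The convergence theorems there concern data in the
domain of \emph{normal} attraction of a stable law, or a light-tailed regime
that does not arise here. Also, in logarithmic variables the Bernstein
transform solves a Fisher--KPP equation with one-sided nonlocal dispersal, and
self-similar solutions become fronts of supercritical speed. For the classical
Fisher--KPP equation, Bramson \cite{Bramson} (see also \cite{Lau})
characterized convergence to such fronts by a logarithmic decay rate, and his
theorem suggested our criterion. Our eternal solutions are the counterparts of
the entire solutions of Hamel and Nadirashvili \cite{HN}. Guo, Wang and Zhou
\cite{GWZ} recently classified entire solutions of the classical equation,
using a correspondence with the linearized equation of the same kind as the one
in section~\ref{s:eternal}. These results concern the Laplacian, and our proofs
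do not rely on them. In coagulation theory, the description of scaling limits
through eternal solutions goes back to Bertoin \cite{Bertoin} and to Menon and
Pego \cite{MP08}.

The models are recalled in section~\ref{s:models}, and
section~\ref{s:prelim} collects the facts needed to state our results in
section~\ref{s:main}. The proofs occupy the rest of the paper.

\section{Models C and D}\label{s:models}

Let $\calM_+$ be the set of finite nonnegative measures on $(0,\infty)$, and
let $\|\cdot\|$ be the total variation norm. In both models the size
distribution $F_t\in\calM_+$ satisfies
\begin{equation}\label{e:model}
\D_tF_t=F_t*F_t-(2m(t)+1)F_t+2\calB F_t,\qquad m(t)=\|F_t\|,
\end{equation}
where $\calB$ is a linear operator describing the fragments. Unique global
solutions exist \cite[Thms.~6.1 and 12.1]{DLP}. The right-hand side of
\eqref{e:model} is locally Lipschitz in total variation, so solutions are $C^1$
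in time in that norm. The Bernstein transform of $F\in\calM_+$ is
\[
\breve F(s)=\int_{(0,\infty)}(1-e^{-sx})\,F(dx).
\]
We write $F(\lambda\,dx)$ for the measure $E\mapsto F(\lambda E)$. Its
transform is $\breve F(s/\lambda)$.

\subsection{Continuous sizes}

In {\bf Model C}, $\calB F$ has the density
$x\mapsto\int_{(x,\infty)}y^{-1}F(dy)$. The function $U(s,t)=\breve F_t(s)$
satisfies
\begin{equation}\label{e:U}
\D_tU=-U^2-U+2\calA U,\qquad \calA g(s)=\int_0^1g(sr)\,dr,
\end{equation}
for $0<s<\infty$. Model C and equation \eqref{e:U} are invariant under
dilations. If $F_0$ has a completely monotone density, then so does every $F_t$
\cite[Thm.~6.1(ii)]{DLP}.

\subsection{Discrete sizes}

In {\bf Model D}, $F_t=\sum_{k\ge1}f_k(t)\delta_k$ and
$\calB\delta_k=(k+1)^{-1}\sum_{j=1}^k\delta_j$. Here we put
\begin{equation}\label{e:UD}
U(s,t)=\sum_{k\ge1}\bigl(1-(1-s)^k\bigr)f_k(t),
\qquad\text{so that}\quad \breve F_t(s)=U(1-e^{-s},t).
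\end{equation}
This function satisfies \eqref{e:U} for $0<s<1$; see \cite[Sec.~2]{LNP}. To
compare $F_t$ with a density we use the histogram
$\bar F_t(dx)=f_{\lceil x\rceil}(t)\,dx$. For Model C we set $\bar F_t=F_t$.

In both models $m'\le m-m^2$, and therefore
\begin{equation}\label{e:m}
U(s,t)\le m(t)\le(1-e^{-t})^{-1}.
\end{equation}
Solutions of Model D with finite first moment do not spread, and are treated in
\cite{DLP}. We call a solution \emph{admissible} if it is a nonzero solution of
Model C, or a solution of Model D with $\sum_kkf_k(0)=\infty$.

\section{Preliminaries}\label{s:prelim}

We use the following facts from \cite[Chs.~3, 6, 7]{SSV}. The transforms of
measures in $\calM_+$ are exactly the bounded Bernstein functions that vanish
at $0^+$. Such a measure has a completely monotone density exactly when its
transform is a complete Bernstein function. The complete Bernstein functions
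form a convex cone, closed under composition and pointwise limits, which
contains $s/(1+cs)$ for $c\ge0$ and $s^a$ for $0\le a\le1$.

Narrow convergence in $\calM_+$ means convergence of the integrals of all
bounded continuous functions on $(0,\infty)$.

\begin{proposition}[{\cite[Prop.~3.6]{DLP}}]\label{p:narrow}
For $F_n,F\in\calM_+$, narrow convergence of $F_n$ to $F$ is equivalent to
pointwise convergence $\breve F_n\to\breve F$ on $[0,\infty]$, and also to
uniform convergence $\breve F_n\to\breve F$ on $(0,\infty)$.
\end{proposition}

For $a\ge0$ and $\alpha\in(0,1]$ put
\[
\kappa(a)=\frac{1-a}{1+a},\qquad
\beta=\frac{\kappa(\alpha)}{\alpha}=\frac{1-\alpha}{\alpha(1+\alpha)}.
\]
For $\alpha<1$, \cite[Thm.~4.1]{LNP} provides a probability measure
$F_{\star\alpha}(dx)=f_{\star\alpha}(x)\,dx$ such that
$F_{\star\alpha}(e^{-\beta t}dx)$ solves Model C and
$\breve F_{\star\alpha}(s)\sim s^\alpha$ as $s\to0$. The same statements hold
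for $\alpha=1$ if $F_{\star1}$ is the equilibrium with unit first moment found
in \cite{DLP}.

Our main tool is the linearization of \eqref{e:U} at zero. Its solution
operator is
\begin{equation}\label{e:T}
T_tg=e^{-t}\sum_{j\ge0}\frac{(2t)^j}{j!}\calA^jg,\qquad
\calA^jg(s)=\int_{[0,\infty)}g(se^{-y})\,\Gamma_j(dy),
\end{equation}
where $\Gamma_0=\delta_0$ and $\Gamma_j(dy)=y^{j-1}e^{-y}dy/(j-1)!$ for
$j\ge1$. On bounded Borel functions on any interval $(0,s_0]$, the operator
$T_t$ is positive, has norm $e^t$, and respects bounded pointwise convergence.
It commutes with dilations, and
\begin{equation}\label{e:power}
T_t\,s^a=e^{\kappa(a)t}s^a,\qquad a\ge0.
\end{equation}
Let $\calK(S)$ be the class of nonnegative, nondecreasing, concave functions on
$(0,S)$. For $g\in\calK(S)$,
\begin{equation}\label{e:K}
rg(s)\le g(rs)\le g(s)\quad(0<r\le1),\qquad\text{hence}\quad
g\le2\calA g\le2g.
\end{equation}
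The operator $T_t$ preserves $\calK(S)$, and by \eqref{e:K} the function $T_tg$
is nondecreasing in $t$.

Given a solution of either model, we write $U_0=U(\cdot,0)$ and
$L(\cdot,t)=T_tU_0$. If $F_0\neq0$, then $U_0'>0$, $U_0''\le0$, $U_0'''\ge0$
and $s^j|U_0^{(j)}|\le j!\,m(0)$. Since $s\D_s$ commutes with $\calA$, the
function $L$ is smooth, and its first three derivatives in $s$ have these same
signs.

\begin{lemma}\label{l:scale}
For an admissible solution there is $t_0>0$ such that the equation
\begin{equation}\label{e:Lambda}
L\bigl(1/\Lambda(t),t\bigr)=1
\end{equation}
defines a smooth nondecreasing function $\Lambda$ on $[t_0,\infty)$. For
Model D, $\Lambda(t)\to\infty$.
\end{lemma}

\begin{proof}
We have $L(0^+,t)=0$, $\D_sL>0$ and $\D_tL\ge0$. For Model C it remains only to
note that $L(\infty,t)=m(0)e^t$. For Model D, $U_0(s)/s\to\infty$ as $s\to0$,
so for each $K$ there is $C$ with $U_0(s)\ge Ks-Cs^2$ on $(0,1)$. Then
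$L(s,t)\ge Ks-Cs^2e^{-t/3}$ by \eqref{e:power}. Thus $L(s,t)\to\infty$ as
$t\to\infty$ for every $s\in(0,1)$.
\end{proof}

We call $\Lambda(t)$ the \emph{scale} of the solution, and
\begin{equation}\label{e:gamma}
\gamma(t)=(s\D_sL)\bigl(1/\Lambda(t),t\bigr)\in(0,1]
\end{equation}
its \emph{local exponent}. Both are computed from the initial data through the
linear formula \eqref{e:T}. Finally, let $M(x)=\int_{(0,x]}y\,F_0(dy)$ be the
initial cumulative mass.

\begin{lemma}\label{l:tail}
Let $F_0\ne0$ and $\alpha\in(0,1]$. Then $M(x)=x^{1-\alpha+o(1)}$ as
$x\to\infty$ if and only if $U_0(s)=s^{\alpha+o(1)}$ as $s\to0$.
\end{lemma}

\begin{proof}
In both models, for $x>1$,
\begin{equation}\label{e:J}
(1-e^{-1})J(x)\le U_0(1/x)\le J(x),\qquad
J(x)=\int\min\Bigl(1,\frac yx\Bigr)F_0(dy)=\int_x^\infty\frac{M(z)}{z^2}\,dz.
\end{equation}
The condition on $M$ clearly gives $J(x)=x^{-\alpha+o(1)}$. Conversely, suppose
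$J(x)=x^{-\alpha+o(1)}$ and let $0<\eps<1$. Then $M(x)\le xJ(x)$, while
$x^{\eps-1}M(x)\ge J(x^{1-\eps})-J(x)\ge J(x)$ for large $x$.
\end{proof}

\section{Main results}\label{s:main}

The domains of attraction are described by the condition
\begin{equation}\label{e:index}
\lim_{x\to\infty}\frac1{\log x}\,\log\int_{(0,x]}y\,F_0(dy)=1-\alpha.
\end{equation}

\begin{theorem}[Domains of attraction for Model C]\label{t:C}
Let $F_t$ be a nonzero solution of Model C.
\begin{itemize}
\item[(a)] If \eqref{e:index} holds with $\alpha\in(0,1]$, then as $t\to\infty$
we have $\Lambda'(t)/\Lambda(t)\to\beta$ and
\[
\bigl\|F_t(\Lambda(t)\,dx)-F_{\star\alpha}\bigr\|\to0.
\]
\item[(b)] Conversely, suppose that for some positive function $\lambda(t)$ the
measures $F_t(\lambda(t)\,dx)$ converge narrowly to some $G\in\calM_+$ as
$t\to\infty$. Then \eqref{e:index} holds for some $\alpha\in(0,1]$, the ratio
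$\lambda(t)/\Lambda(t)$ has a limit $c\in(0,\infty)$, and
$G=F_{\star\alpha}(c\,dx)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Domains of attraction for Model D]\label{t:D}
Let $F_t=\sum_kf_k(t)\delta_k$ be a solution of Model D with infinite first
moment. If \eqref{e:index} holds with $\alpha\in(0,1]$, then as $t\to\infty$ we
have $\Lambda'(t)/\Lambda(t)\to\beta$ and
\[
\int_0^\infty\bigl|\Lambda(t)f_{\lceil\Lambda(t)x\rceil}(t)
-f_{\star\alpha}(x)\bigr|\,dx\to0.
\]
The converse statement (b) of Theorem~\ref{t:C} holds for Model D as well.
\end{theorem}

If $M$ is regularly varying with index $1-\alpha$, then \eqref{e:index} holds.
On the other hand, for $0<\alpha<1$ the measure
\[
F_0=\sum_{j\ge1}x_j^{-\alpha}\delta_{x_j},\qquad x_j=2^{j^2},
\]
satisfies \eqref{e:index}, although $M(x_j)/M(x_j/2)\to\infty$. So in both
models regular variation is sufficient and is not necessary, which answers the
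question in \cite{LNP}. For $\alpha=1$, condition \eqref{e:index} says that all
moments of order $p\in(0,1)$ are finite. Remark~\ref{r:scale} gives explicit
asymptotics of $\Lambda$ and recovers \cite[Thms.~4.2 and 4.3]{LNP}.

When \eqref{e:index} fails for every $\alpha\in(0,1]$, no rescaling converges.
The self-similar profiles still describe the solution at most times.

\begin{theorem}[Self-similarity at most times]\label{t:most}
Let $F_t$ be an admissible solution of either model, with
$\int x^pF_0(dx)<\infty$ for some $p>0$. Then
\begin{equation}\label{e:most}
\lim_{T\to\infty}\frac1T\int_{t_0}^T
\bigl\|\bar F_t(\Lambda(t)\,dx)-F_{\star\gamma(t)}\bigr\|\,dt=0.
\end{equation}
\end{theorem}

The last theorem identifies the limits that can occur along arbitrary sequences
of times. An \emph{eternal} solution is a solution $F_t\in\calM_+$ defined for
all $t\in\R$.

\begin{theorem}[Eternal solutions and scaling limits]\label{t:eternal}\
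\begin{itemize}
\item[(a)] There is a bijection $\mu\mapsto(F^\mu_t)_{t\in\R}$ from the nonzero
finite nonnegative measures on $(0,1]$ onto the nonzero eternal solutions of
Model C, such that
\[
W-3W^2\le\breve F^\mu_t(s)\le W,\qquad
W=\int_{(0,1]}s^ae^{\kappa(a)t}\mu(da).
\]
Each $F^\mu_t$ is a probability measure with a completely monotone density, and
$F^{\delta_\alpha}_0=F_{\star\alpha}$.
\item[(b)] Let $F_t$ be an admissible solution of either model. If
$t_n\to\infty$ and $F_{t_n}(\lambda_n\,dx)$ converges narrowly, then the limit
is one of the measures $F^\mu_0$, and
$\|\bar F_{t_n}(\lambda_n\,dx)-F^\mu_0\|\to0$.
\item[(c)] There is a single solution of Model C that has every $F^\mu_0$ as
such a limit. If $\mu$ has compact support in $(0,1)$, then $F^\mu_0$ is also
such a limit for some initial data with a finite moment of positive order.
\end{itemize}
\end{theorem}

It follows from (c) that the time average in \eqref{e:most} cannot be omitted;
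see Remark~\ref{r:sharp}.

The proofs are arranged as follows. In section~\ref{s:compare} we show that $L$
controls $U$, with constants independent of the data. In
section~\ref{s:linear} we prove that all scaling limits of $L$ are mixtures of
powers. These two facts give the eternal solutions in section~\ref{s:eternal}
and a criterion for convergence in total variation in section~\ref{s:TV}. In
section~\ref{s:exponent} we find that $\gamma^2$ is asymptotically a Lyapunov
function, whose dissipation controls the variance of the mixture. This gives
Theorem~\ref{t:most}. Theorems~\ref{t:C} and \ref{t:D} are proved in
section~\ref{s:domains}, and Theorem~\ref{t:eternal}(c) in
section~\ref{s:universal}.

\section{Comparison with the linearized equation}\label{s:compare}

A \emph{concave solution} on $(0,S)$ is a solution of \eqref{e:U} such that
$U(t)=U(\cdot,t)\in\calK(S)$ for $t\ge0$, and $U$ is $C^1$ in $t$ for the
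supremum norm on $(0,s_0]$, for each $s_0<S$. The functions $U$ of
section~\ref{s:models} and their dilates are concave solutions.

It is standard for Fisher--KPP equations to obtain lower bounds by subtracting
a higher-order term from a linear solution. Here concavity makes the correction
$3L^2$ work for all data.

\begin{proposition}\label{p:compare}
Let $U$ be a concave solution and $L(t)=T_tU(0)$. Then for $0\le\tau\le t$,
\begin{equation}\label{e:comp1}
0\le L(t)-T_\tau U(t-\tau)\le3e^{-\tau/3}L(t)^2.
\end{equation}
If $\tilde U,\tilde L$ is another such pair and $0\le\tau\le\min(t,\tilde t)$,
then on the common domain
\begin{equation}\label{e:comp2}
|U(t)-\tilde U(\tilde t)|\le T_\tau\bigl|L(t-\tau)-\tilde L(\tilde t-\tau)\bigr|
+3e^{-\tau/3}\bigl(L(t)^2+\tilde L(\tilde t)^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\calP=\D_t+1-2\calA$. By Duhamel's formula, $\calP w\ge0$ implies
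$w(t)\ge T_\tau w(t-\tau)$. Since $\calP(L-U)=U^2$, we get $U\le L$. Next,
$\calP L=0$ and \eqref{e:K} give
\[
\calP(L^2)=L^2-2\int_0^1\bigl(L(s,t)-L(sr,t)\bigr)^2dr
\ge L^2\Bigl(1-2\int_0^1(1-r)^2dr\Bigr)=\frac{L^2}3.
\]
Hence $\calP(3L^2-L+U)\ge L^2-U^2\ge0$ and $\calP(e^{-t/3}L^2)\ge0$. It follows
that
\begin{equation}\label{e:comp3}
0\le L-U\le3L^2,\qquad T_\tau\bigl[L(t-\tau)^2\bigr]\le e^{-\tau/3}L(t)^2,
\end{equation}
and these imply \eqref{e:comp1}.

The difference $w(r)=U(t-\tau+r)-\tilde U(\tilde t-\tau+r)$ satisfies
$\D_rw+(1+U+\tilde U)w=2\calA w$. As $U+\tilde U\ge0$,
\[
|w(r)|\le e^{-r}|w(0)|+2\int_0^re^{-(r-r')}\calA|w(r')|\,dr'.
\]
Iteration gives $|w(\tau)|\le T_\tau|w(0)|$. Now \eqref{e:comp2} follows from
\eqref{e:comp3}.
\end{proof}

\section{Scaling limits of the linearized equation}\label{s:linear}

For a finite nonnegative measure $\mu$ on $[0,1]$ and $t\in\R$, write
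\[
g_\mu(s)=\int_{[0,1]}s^a\mu(da),\qquad \mu^t(da)=e^{\kappa(a)t}\mu(da).
\]
Then $T_tg_\mu=g_{\mu^t}$ for $t\ge0$. By uniqueness for Laplace transforms,
the values of $g_\mu$ on any interval determine $\mu$.

We will read the series \eqref{e:T} as a probability distribution. Given
$0\ne g\in\calK(S)$, $s\in(0,S)$ and $t>0$, let $N$ be a random integer with
\begin{equation}\label{e:N}
\PP(N=j)=e^{-t}\frac{(2t)^j}{j!}\,\frac{\calA^jg(s)}{T_tg(s)},\qquad j\ge0.
\end{equation}
From \eqref{e:T} and \eqref{e:K} we obtain
\begin{gather}
\EE\bigl[N(N-1)\cdots(N-j+1)\bigr]
=t^j\,\frac{(2\calA)^jT_tg(s)}{T_tg(s)}\le(2t)^j,\label{e:N1}\\
(j+1)\,\PP(N=j+1)\ge t\,\PP(N=j),\label{e:N2}\\
\EE\,\theta^N=e^{(\theta-1)t}\,\frac{T_{\theta t}g(s)}{T_tg(s)},
\qquad\theta>0.\label{e:N3}
\end{gather}

\begin{proposition}\label{p:linear}
Let $g_n\in\calK(S_n)$, where $S_n\to\infty$ (the value $S_n=\infty$ is
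allowed), and let $t_n\to\infty$.
\begin{itemize}
\item[(a)] If $T_{t_n}g_n(s_0)$ is bounded for some $s_0>0$, then along a
subsequence $T_{t_n}g_n\to g_\mu$ locally uniformly on $(0,\infty)$, for some
finite nonnegative measure $\mu$ on $[0,1]$.
\item[(b)] If $T_{t_n}g_n\to g_\mu$ pointwise, then
$T_{t_n+t}g_n\to g_{\mu^t}$ pointwise for every $t\in\R$.
\item[(c)] If in (b) $\mu$ is a probability measure, and $N_n$ is given by
\eqref{e:N} with $(g,s,t)=(g_n,1,t_n)$, then the law and all moments of
$N_n/t_n$ converge to those of $2/(1+a)$ under $\mu(da)$.
\end{itemize}
\end{proposition}

\begin{proof}
1. By \eqref{e:K} and concavity, a subsequence of $T_{t_n}g_n$ converges to
some $g\in\calK(\infty)$, locally uniformly and boundedly on each $(0,s]$. If
$g=0$, take $\mu=0$. Otherwise $g>0$. Fix $s>0$, and let $N_n$ be given by
\eqref{e:N} for $(g_n,s,t_n)$. By \eqref{e:N1},
\[
\EE(N_n/t_n)^j\to(2\calA)^jg(s)/g(s)\le2^j,\qquad j\ge0.
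\]
So $N_n/t_n$ converges in law to the probability measure $\nu$ on $[0,2]$ with
these moments. For $0\le\phi\in C_c(\R)$, inequality \eqref{e:N2} gives
\[
\EE\Bigl[\frac{N_n}{t_n}\,\phi\Bigl(\frac{N_n-1}{t_n}\Bigr)\Bigr]
\ge\EE\,\phi\Bigl(\frac{N_n}{t_n}\Bigr).
\]
In the limit $\int(\theta-1)\phi(\theta)\,\nu(d\theta)\ge0$, so $\nu$ is
carried by $[1,2]$.

2. Let $\mu_s$ be the image of $g(s)\nu$ under $\theta\mapsto a=2/\theta-1$.
Then $\calA^jg(s)=\int(1+a)^{-j}\mu_s(da)$ for all $j$. By \eqref{e:T}, the
bounded continuous function $h(y)=g(se^{-y})-g_{\mu_s}(e^{-y})$ satisfies
\[
\int_0^\infty h(y)\,y^{j-1}e^{-y}\,dy=0,\qquad j\ge1.
\]
Its Laplace transform thus vanishes to infinite order at $1$, and so $h=0$.
This says that $g=g_\mu$ on $(0,s]$, where $\mu(da)=s^{-a}\mu_s(da)$. By
uniqueness $\mu$ does not depend on $s$. This proves (a), and the case $s=1$
proves (c).

3. For $t\ge0$, (b) follows by bounded convergence. For $t<0$ we have
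$T_{t_n+t}g_n\le T_{t_n}g_n$, so (a) applies to every subsequence of
$T_{t_n+t}g_n$. Any limit $g_{\tilde\mu}$ satisfies
$T_{-t}g_{\tilde\mu}=g_\mu$, which forces $\tilde\mu=\mu^t$.
\end{proof}

\section{Eternal solutions}\label{s:eternal}

Let $\mu$ be a finite nonnegative measure on $[0,1]$. A \emph{$\mu$-sequence}
consists of concave solutions $U_n$ on $(0,S_n)$ and times $t_n$, with
$S_n,t_n\to\infty$, such that $T_{t_n}U_n(0)\to g_\mu$ pointwise.

Such sequences exist. Indeed, let $\psi_n(s)=s/(1+s/n)$. Since
$r/(1+s/n)\le\psi_n(r)\le r$ for $r\le s$, we have
\begin{equation}\label{e:cutoff}
\frac{g_\nu(s)}{1+s/n}\le T_t\bigl[g_{\nu^{-t}}\circ\psi_n\bigr](s)\le g_\nu(s)
\end{equation}
for every measure $\nu$ as above and every $t\ge0$. If $\nu(\{0\})=0$, then
$g_{\nu^{-t}}\circ\psi_n$ is a bounded complete Bernstein function that
vanishes at $0^+$, so it is the transform of initial data for Model C. We get a
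$\mu$-sequence by taking $t=t_n=n$, and letting $\nu$ be $\mu$ with its atom at
$0$, if any, moved to $1/n$.

\begin{proposition}\label{p:eternal}
For each finite nonnegative measure $\mu$ on $[0,1]$ there is a complete
Bernstein function $u^\mu\le1$ such that, for every $\mu$-sequence and every
$t\in\R$,
\[
U_n(\cdot,t_n+t)\to u^{\mu^t}\quad\text{locally uniformly on }(0,\infty).
\]
The function $(s,t)\mapsto u^{\mu^t}(s)$ solves \eqref{e:U} for all $t\in\R$,
and
\begin{equation}\label{e:recover}
0\le g_\mu-T_\tau u^{\mu^{-\tau}}\le3e^{-\tau/3}g_\mu^2,\qquad\tau\ge0.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The map $\mu\mapsto u^\mu$ is injective, and
$u^\mu(cs)=u^{c^a\mu}(s)$ for $c>0$, where $c^a\mu$ denotes the measure
$c^a\mu(da)$.
\item[(ii)] $u^\mu(0^+)=\mu(\{0\})/(1+\mu(\{0\}))$. If $\mu\ne0$, then
$0<u^\mu<1$ on $(0,\infty)$.
\item[(iii)] If $\mu((0,1])>0$, then $u^\mu(\infty)=1$.
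\end{itemize}
\end{proposition}

\begin{proof}
For any $\mu$-sequence, \eqref{e:comp2} and Proposition~\ref{p:linear}(b) give
\[
\limsup_{n,j\to\infty}|U_n(s,t_n)-U_j(s,t_j)|\le6e^{-\tau/3}g_\mu(s)^2
\]
for every $\tau\ge0$. So $U_n(\cdot,t_n)$ has a pointwise limit $u^\mu$, and
the convergence is locally uniform by concavity. Interlacing two
$\mu$-sequences shows that the limit depends only on $\mu$. For the sequence
constructed above, each $U_n(\cdot,t_n)$ is a complete Bernstein function.
Hence so is $u^\mu$, as in \cite[Sec.~8]{LNP}, and $u^\mu\le1$ by \eqref{e:m}.

By Proposition~\ref{p:linear}(b), replacing $t_n$ by $t_n+t$ yields a
$\mu^t$-sequence. We may therefore pass to the limit in the time-integrated
form of \eqref{e:U}, and also in \eqref{e:comp1}, which gives
\eqref{e:recover}.

(i) Equation \eqref{e:U} is an ordinary differential equation with locally
Lipschitz right-hand side in the space of bounded continuous functions on
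$(0,\infty)$. So $u^\mu=u^\nu$ implies $u^{\mu^{-\tau}}=u^{\nu^{-\tau}}$ for
all $\tau$. Letting $\tau\to\infty$ in \eqref{e:recover} gives $g_\mu=g_\nu$,
hence $\mu=\nu$. The second claim follows by dilating a $\mu$-sequence.

(ii) The function $y(t)=u^{\mu^t}(0^+)$ solves $y'=y-y^2$. With
$c=\mu(\{0\})$, \eqref{e:recover} for $\mu^t$ and $\tau=0$ gives
$ce^t-3c^2e^{2t}\le y(t)\le ce^t$. Hence $y(t)=ce^t/(1+ce^t)$. A Bernstein
function is constant or strictly increasing, so $u^\mu<1$. If $\mu\neq0$, then
$u^\mu\ne u^0=0$ by (i), and so $u^\mu>0$ by \eqref{e:K}.

(iii) The function $y(t)=u^{\mu^t}(\infty)\in[0,1]$ also solves $y'=y-y^2$.
Unless $y\equiv1$, we have $y(t)\le Ce^t$ for all $t$. In that case
\eqref{e:recover} gives $g_\mu\le C$, and so $\mu((0,1])=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eternal}(a)]
Let $\mu\ne0$ be carried by $(0,1]$. By Proposition~\ref{p:eternal},
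$u^{\mu^t}$ is the transform of a probability measure $F^\mu_t$ with completely
monotone density. By uniqueness for \eqref{e:U}, these measures solve Model C.
The stated bounds and the injectivity follow from \eqref{e:recover} and (i).

Now let $U$ be the transform of any nonzero eternal solution, and put
$w_n=T_nU(\cdot,-n)$. By \eqref{e:comp3}, $w_n-3w_n^2\le U(\cdot,0)$. Choose
$s_0$ with $U(s_0,0)<1/12$. Then $w_n$ never takes the value $1/6$ on
$(0,s_0]$. As $w_n$ is continuous and $w_n(0^+)=0$, we get $w_n(s_0)<1/6$. By
Proposition~\ref{p:linear}(a), the solutions $U(\cdot,t-n)$ with $t_n=n$
contain a $\mu$-sequence for some $\mu$. Hence $U(\cdot,t)=u^{\mu^t}$. Clearly
$\mu\ne0$, and $\mu(\{0\})=0$ by (ii).

Finally, apply this to the eternal solution $F_{\star\alpha}(e^{-\beta t}dx)$.
By (i), its measure satisfies $\mu^t=e^{a\beta t}\mu$. So $\mu$ is carried by
the set $\{a:\kappa(a)=a\beta\}=\{\alpha\}$, and the normalization
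$\breve F_{\star\alpha}(s)\sim s^\alpha$ gives $\mu=\delta_\alpha$.
\end{proof}

\section{Convergence in total variation}\label{s:TV}

\begin{proposition}\label{p:TV}
Let $F^n_t$ be solutions of one of the two models, with associated linear
solutions $L_n$. Let $t_n\to\infty$ and $\lambda_n>0$, and for Model D assume
$\lambda_n\to\infty$. Suppose that $L_n(s/\lambda_n,t_n)\to g_\mu(s)$ for all
$s>0$. Then
\begin{equation}\label{e:transconv}
\breve F^n_{t_n+t}(s/\lambda_n)\to u^{\mu^t}(s),\qquad s>0,\ t\in\R.
\end{equation}
If in addition $\mu\ne0$ and $\mu(\{0\})=0$, then
$\|\bar F^n_{t_n}(\lambda_n\,dx)-F^\mu_0\|\to0$.
\end{proposition}

\begin{proof}
1. The functions $U_n(s/\lambda_n,t)$ form a $\mu$-sequence, so
\eqref{e:transconv} follows from Proposition~\ref{p:eternal}. For Model D we
also use \eqref{e:UD} and $\lambda_n(1-e^{-s/\lambda_n})\to s$. Under the
additional assumption, $u^{\mu^t}(\infty)=1$. Then \eqref{e:transconv} and
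\eqref{e:m} give $\|F^n_{t_n+t}\|\to1$. By Proposition~\ref{p:narrow},
\begin{equation}\label{e:narrowall}
F^n_{t_n+t}(\lambda_n\,dx)\to F^\mu_t\quad\text{narrowly, for every }t\in\R.
\end{equation}

2. We next estimate translations, regarding all measures as measures on $\R$.
Let $F_t$ be any solution and let $h\ge0$, with $h$ an integer for Model D. The
difference $\Delta_t=F_t*\delta_h-F_t$ satisfies
\[
\D_t\Delta_t=F_t*\Delta_t-(2m+1)\Delta_t
+2\bigl((\calB F_t)*\delta_h-\calB F_t\bigr).
\]
We have $\|F_t*\Delta_t\|\le m\|\Delta_t\|$, and in both models
$\|(\calB\delta_y)*\delta_h-\calB\delta_y\|\le2\min(1,h/y)$. Gronwall's
inequality therefore gives, for $0\le\tau\le t$,
\begin{equation}\label{e:transl}
\|\Delta_t\|\le2e^{-\tau}m(t-\tau)
+4\int_0^\tau e^{-r}\int\min\Bigl(1,\frac hy\Bigr)F_{t-r}(dy)\,dr.
\end{equation}
For Model D and real $h\geq0$, the norm $\|\bar F_t*\delta_h-\bar F_t\|$ is a
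convex combination of the values of $\|\Delta_t\|$ for $\lfloor h\rfloor$ and
$\lceil h\rceil$.

3. Put $G_n=\bar F^n_{t_n}(\lambda_n\,dx)$ and $G=F^\mu_0$. By
\eqref{e:narrowall} and \eqref{e:transl},
\[
\Omega(\eta):=\limsup_{n\to\infty}\sup_{0\le h\le\eta}\|G_n*\delta_h-G_n\|
\le2e^{-\tau}+4\int_0^\tau e^{-r}\int\min\Bigl(1,\frac{2\eta}y\Bigr)
F^\mu_{-r}(dy)\,dr.
\]
Letting $\eta\to0$ and then $\tau\to\infty$ shows that $\Omega(0^+)=0$.

Let $\rho$ be a continuous probability density supported in $[0,\eta]$. Since
$G_n\to G$ narrowly, Scheff\'e's lemma gives $G_n*\rho\to G*\rho$ in $L^1$.
Also $\limsup\|G_n*\rho-G_n\|\le\Omega(\eta)$, and so
$\|G*\rho-G\|\le\Omega(\eta)$ by lower semicontinuity. Thus
$\limsup\|G_n-G\|\le2\Omega(\eta)$ for every $\eta>0$.
\end{proof}

\begin{remark}\label{r:cont}
The map $\alpha\mapsto F_{\star\alpha}$ is continuous on $(0,1]$ in total
variation. Indeed, if $\alpha_n\to\alpha>0$, take
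$F^n_t=F^{\delta_{\alpha_n}}_{t-n}$, $t_n=n$ and $\lambda_n=1$. By
\eqref{e:recover}, Proposition~\ref{p:TV} applies with $\mu=\delta_\alpha$.
\end{remark}

\section{The local exponent}\label{s:exponent}

In this section and the next we fix an admissible solution, and set
\[
\ell_t(s)=L(s/\Lambda(t),t),\qquad t\ge t_0.
\]
We have $\ell_t(1)=1$. By Lemma~\ref{l:scale} and
Proposition~\ref{p:linear}(a), every sequence $t_n\to\infty$ has a subsequence
along which $\ell_{t_n}\to g_\mu$, where $\mu$ is a probability measure on
$[0,1]$. We call such a $\mu$ a \emph{limit measure}. We show first that
$\Lambda$ is essentially the only possible scale.

\begin{lemma}\label{l:types}
Suppose $t_n\to\infty$ and $F_{t_n}(\lambda_n\,dx)\to G\in\calM_+$ narrowly.
Then $G=F^\nu_0$ for a unique nonzero measure $\nu$ on $(0,1]$. If $c>0$ is the
solution of $g_\nu(c)=1$, then $\lambda_n/\Lambda(t_n)\to c$ and
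$\ell_{t_n}\to g_{c^a\nu}$.
\end{lemma}

\begin{proof}
Let $\tau>0$, and let $\mu$ be a limit measure along a subsequence of
$t_n-\tau$. By \eqref{e:transconv} and Proposition~\ref{p:eternal}(ii),(iii),
\[
\|G\|=\lim m(t_n)\ge u^{\mu^\tau}(\infty)\ge e^\tau/(1+e^\tau).
\]
Together with \eqref{e:m}, this shows that $\|G\|=1$. Hence $\breve G$ is a
homeomorphism from $[0,\infty]$ onto $[0,1]$.

Put $c_n=\lambda_n/\Lambda(t_n)$, and consider now any subsequence along which
$\ell_{t_n}\to g_\mu$. By Proposition~\ref{p:narrow} and \eqref{e:transconv},
\[
\breve G(c_ns)=\breve F_{t_n}\bigl(s/\Lambda(t_n)\bigr)+o(1)\to u^\mu(s).
\]
Since $0<u^\mu(1)<1$, the numbers $c_n$ converge along this subsequence to some
$c\in(0,\infty)$. Then $\breve G=u^\nu$ with $\nu=c^{-a}\mu$, and $g_\nu(c)=1$.
By Proposition~\ref{p:eternal}, $\nu$ is determined by $G$ and has no atom at
$0$. So $g_\nu$ is strictly increasing, and neither $c$ nor $\mu$ depends on
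the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eternal}(b)]
By Lemma~\ref{l:types}, $L(s/\lambda_n,t_n)=\ell_{t_n}(s/c_n)\to g_\nu(s)$, and
$\lambda_n\to\infty$ for Model D. Now apply Proposition~\ref{p:TV}.
\end{proof}

Besides the local exponent $\gamma(t)=\ell_t'(1)$, we consider
\[
\chi(t)=2\calA\ell_t(1)-1,\qquad q(t)=\ell_t'(1)+\ell_t''(1),\qquad
v(t)=q(t)-\gamma(t)^2.
\]
Thus $\chi$ and $q$ are the values of $\D_tL$ and $(s\D_s)^2L$ at
$(1/\Lambda(t),t)$. The functions $-\ell_t$ and $\ell_t'$ are convex, so
$\ell_{t_n}\to g_\mu$ implies convergence of the first two derivatives. Writing
$\langle\cdot\rangle$ for the integral against $\mu(da)$, we then have
\begin{equation}\label{e:limits}
\gamma(t_n)\to\langle a\rangle,\qquad\chi(t_n)\to\langle\kappa\rangle,\qquad
q(t_n)\to\langle a^2\rangle,\qquad v(t_n)\to\Var\mu.
\end{equation}

\begin{proposition}\label{p:lyap}
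For every admissible solution,
\[
\limsup_{t\to\infty}\Bigl(\frac d{dt}\gamma(t)^2+|v(t)|\Bigr)\le0.
\]
Consequently $T^{-1}\int_{t_0}^T|v(t)|\,dt\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Differentiating \eqref{e:Lambda} gives
\begin{equation}\label{e:speed}
\Lambda'/\Lambda=\chi/\gamma.
\end{equation}
Since $s\D_s\calA=1-\calA$, we have $s\D_s\D_tL=L-\D_tL-s\D_sL$.
Differentiating \eqref{e:gamma}, we therefore find
\[
\gamma\gamma'=\gamma(1-\chi-\gamma)-\chi q.
\]
Suppose $\ell_{t_n}\to g_\mu$. By \eqref{e:limits} and the identity
$1-\kappa(a)-a=a\kappa(a)$, the derivative $(\gamma^2)'(t_n)$ converges to
\begin{align*}
2\langle a\rangle\langle a\kappa\rangle-2\langle\kappa\rangle\langle a^2\rangle
&=-\iint(a-b)\bigl(a\kappa(b)-b\kappa(a)\bigr)\,\mu(da)\mu(db)\\
&=-\iint(a-b)^2\,\frac{1+a+b-ab}{(1+a)(1+b)}\,\mu(da)\mu(db).
\end{align*}
The last fraction is at least $\frac12$ on $[0,1]^2$, so the limit is at most
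$-\Var\mu=-\lim|v(t_n)|$. Every sequence of times tending to infinity has such
a subsequence, which proves the first claim. The second follows by integration,
because $0<\gamma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:most}]
We may assume $p\le1$. By \eqref{e:J} and \eqref{e:power}, $U_0(s)\le Cs^p$ and
$1\le Ce^t\Lambda(t)^{-p}$. With \eqref{e:speed} this gives
$\int_{t_0}^T\chi/\gamma\,dt\le T/p+O(1)$. Since $\kappa(a)+2a\ge1$,
\eqref{e:limits} shows that $\chi+2\gamma\ge\frac12$ for large $t$. Hence
\begin{equation}\label{e:invgamma}
\limsup_{T\to\infty}\frac1T\int_{t_0}^T\frac{dt}{\gamma(t)}\le\frac2p+4.
\end{equation}

Let $d(t)$ be the integrand in \eqref{e:most}, and fix $\eps>0$. We claim that
there is $\eta>0$ such that $d(t)\le\eps$ whenever $t\ge1/\eta$,
$\gamma(t)\ge\eps$ and $|v(t)|\le\eta$. If not, there are times $t_n\to\infty$
with $d(t_n)>\eps$, $\gamma(t_n)\ge\eps$, $v(t_n)\to0$ and
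$\ell_{t_n}\to g_\mu$. By \eqref{e:limits}, $\mu=\delta_\alpha$ with
$\alpha=\lim\gamma(t_n)\ge\eps$. Proposition~\ref{p:TV} and Remark~\ref{r:cont}
then give $d(t_n)\to0$, a contradiction.

By Proposition~\ref{p:lyap}, the set of times with $|v|>\eta$ has density zero.
By \eqref{e:invgamma}, the set with $\gamma<\eps$ has upper density at most
$\eps(2/p+4)$. Since $d(t)\le3$ for large $t$, the upper limit of the average
in \eqref{e:most} is at most $\eps+3\eps(2/p+4)$. Let $\eps\to0$.
\end{proof}

\section{Domains of attraction}\label{s:domains}

It remains to decide when $\ell_t$ converges to a pure power. Fix
$\alpha\in(0,1]$, and put
\[
b=\frac2{1+\alpha},\qquad\zeta=\frac2{(1+\alpha)^2},\qquad
H(z)=\alpha z+\log U_0(e^{-z}).
\]
By \eqref{e:K}, $H$ is Lipschitz with constant $1$.

\begin{proposition}\label{p:domain}
The following are equivalent:
\begin{itemize}
\item[(i)] $U_0(s)=s^{\alpha+o(1)}$ as $s\to0$;
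\item[(ii)] $\ell_t(s)\to s^\alpha$ as $t\to\infty$, for every $s>0$.
\end{itemize}
If they hold, then $\Lambda'/\Lambda\to\beta$, and there are numbers
$z_t\sim(\beta+\zeta)t$ such that
\begin{equation}\label{e:scale}
\Lambda(t)\sim e^{\beta t}\,e^{H(z_t)/\alpha},\qquad t\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $N_t$ be given by \eqref{e:N} with $g=U_0(\cdot/\Lambda(t))$ and $s=1$.

1. Assume (i), and let $0<\eps<\alpha$. On $(0,1/\Lambda(t_0)]$ we have
$C^{-1}s^{\alpha+\eps}\le U_0(s)\le Cs^{\alpha-\eps}$ for some $C$. By
\eqref{e:power}, for $\theta>0$ and $t\ge t_0$,
\[
C^{-1}\Lambda(t)^{-\alpha-\eps}e^{\kappa(\alpha+\eps)\theta t}
\le L\bigl(1/\Lambda(t),\theta t\bigr)
\le C\Lambda(t)^{-\alpha+\eps}e^{\kappa(\alpha-\eps)\theta t}.
\]
Since $\eps$ is arbitrary, the case $\theta=1$ shows that
$t^{-1}\log\Lambda(t)\to\beta$. For general $\theta$ it then follows that
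$t^{-1}\log L(1/\Lambda(t),\theta t)\to\kappa(\alpha)(\theta-1)$. By
\eqref{e:N3},
\[
t^{-1}\log\EE\,\theta^{N_t}\to b(\theta-1).
\]
For $\theta>1$ and $\delta>0$, Markov's inequality gives
\[
\PP\bigl(N_t\ge(b+\delta)t\bigr)
\le\exp\bigl(t\,[\,b(\theta-1)-(b+\delta)\log\theta+o(1)]\bigr),
\]
which tends to $0$ if $\theta$ is close enough to $1$. The lower tail is
bounded in the same way with $\theta<1$. Thus $N_t/t\to b$ in probability. By
Proposition~\ref{p:linear}(c), the only limit measure is $\delta_\alpha$, and
(ii) follows.

2. Assume (ii). By \eqref{e:limits} and \eqref{e:speed},
$\Lambda'/\Lambda\to\beta$. By Proposition~\ref{p:linear}(c),
$\EE(N_t/t)^j\to b^j$ for every $j$. We use this to locate the part of the
initial data that determines the solution at time $t$. Let
\[
w_j(dy)=e^{-t}\frac{(2t)^j}{j!}\,\Gamma_j(dy),\qquad K_t=\sum_{j\ge0}w_j,
\]
and define a random variable $Y_t\ge0$ jointly with $N_t$ by
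\[
\PP(N_t=j,\ Y_t\in dy)=U_0\bigl(e^{-y}/\Lambda(t)\bigr)\,w_j(dy).
\]
The identity $y\,w_j(dy)=\frac{j(j+1)}{2t}\,w_{j+1}(dy)$, valid for $j\ge0$,
yields
\[
\EE Y_t=\frac{\EE[N_t(N_t-1)]}{2t},\qquad
\EE Y_t^2=\frac{\EE[N_t(N_t-1)^2(N_t-2)]}{4t^2}.
\]
Hence $Y_t/t\to b^2/2=\zeta$ in $L^2$.

The law of $Y_t$ is $P_t(dy)=U_0(e^{-y}/\Lambda(t))K_t(dy)$. We compare it with
the probability measure $Q_t(dy)=e^{-\alpha y-\kappa(\alpha)t}K_t(dy)$. This
measure arises in the same way from the function $g(s)=s^\alpha$, for which
\eqref{e:N} is the Poisson law with mean $bt$. So the same moment computation
applies to $Q_t$. We can therefore choose $\eps_t\to0$ such that the interval
$I_t=[(\zeta-\eps_t)t,(\zeta+\eps_t)t]$ satisfies $P_t(I_t)\to1$ and
$Q_t(I_t)\to1$.

The density
\[
\frac{dP_t}{dQ_t}(y)
=\exp\bigl(H(y+\log\Lambda(t))-\alpha\log\Lambda(t)+\kappa(\alpha)t\bigr)
\]
is continuous, so it equals $P_t(I_t)/Q_t(I_t)=1+o(1)$ at some point
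$y_t\in I_t$. With $z_t=y_t+\log\Lambda(t)=(\beta+\zeta)t+o(t)$, this reads
\[
H(z_t)=\alpha\bigl(\log\Lambda(t)-\beta t\bigr)+o(1),
\]
which is \eqref{e:scale}. The right-hand side is $o(t)$ and $H$ is Lipschitz,
so $H((\beta+\zeta)t)=o(t)$. Since $\beta+\zeta>0$, this is (i).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:C} and \ref{t:D}]
If \eqref{e:index} holds, then Lemma~\ref{l:tail} and
Proposition~\ref{p:domain} give $\ell_t\to g_{\delta_\alpha}$ and
$\Lambda'/\Lambda\to\beta$. Proposition~\ref{p:TV}, applied along any sequence
$t_n\to\infty$ with $\lambda_n=\Lambda(t_n)$, gives
$\|\bar F_t(\Lambda(t)\,dx)-F_{\star\alpha}\|\to0$. This is the asserted
convergence in both models.

Conversely, suppose $F_t(\lambda(t)\,dx)\to G$ narrowly. Apply
Lemma~\ref{l:types} along every sequence $t_n\to\infty$. We obtain $G=F^\nu_0$,
$\lambda(t)/\Lambda(t)\to c$ and $\ell_t\to g_\mu$, where $\mu=c^a\nu$ is a
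probability measure on $(0,1]$. By \eqref{e:limits}, $v(t)\to\Var\mu$, and
Proposition~\ref{p:lyap} forces $\Var\mu=0$. So $\mu=\delta_\alpha$ for some
$\alpha\in(0,1]$, and $G=F_{\star\alpha}(c\,dx)$ by
Proposition~\ref{p:eternal}(i). Condition \eqref{e:index} now follows from
Proposition~\ref{p:domain} and Lemma~\ref{l:tail}.
\end{proof}

\begin{remark}\label{r:scale}
If $U_0(s)\sim(s/\lambda)^\alpha(\log1/s)^\sigma$ as $s\to0$, with $\lambda>0$
and $\sigma\in\R$, then \eqref{e:scale} gives
\[
\Lambda(t)\sim\lambda^{-1}e^{\beta t}\bigl((\beta+\zeta)t\bigr)^{\sigma/\alpha}.
\]
The case $\sigma=0$, $\alpha<1$ recovers \cite[Thms.~4.2 and 4.3]{LNP}. Note
that the logarithmic factor is evaluated at size $e^{(\beta+\zeta)t}$, which is
exponentially larger than the typical group size. For $\alpha=\sigma=\lambda=1$,
which covers densities asymptotic to $x^{-2}$, the solution takes the shape of
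the equilibrium while its scale grows linearly: $\Lambda(t)\sim t/2$.
\end{remark}

\section{Universal initial data}\label{s:universal}

We prescribe scaling limits by placing suitable pieces far apart in the tail of
the data. This is the idea behind Doeblin's universal laws
\cite[XVII.9]{Feller}, and it was used for coagulation equations in
\cite{MP08}.

\begin{proof}[Proof of Theorem~\ref{t:eternal}(c)]
Let $\mu_n$, $n\ge1$, be nonzero finite measures, each with compact support in
$(0,1)$. For times $\tau_n$ and scales $\lambda_n$ to be chosen, put
\[
V_n(s)=g_{\mu_n^{-\tau_n}}\bigl(\psi_n(\lambda_ns)\bigr).
\]
This is the transform of a measure in $\calM_+$ of total mass
$V_n(\infty)=g_{\mu_n^{-\tau_n}}(n)$. For fixed $n$, that mass is independent
of $\lambda_n$ and tends to $0$ as $\tau_n\to\infty$. Starting from $\tau_0=0$,
we can thus choose first $\tau_n\ge\tau_{n-1}+1$ and then $\lambda_n$ so large
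that
\begin{equation}\label{e:choice}
e^{\tau_{n-1}}V_n(\infty)\le2^{-n},\qquad
e^{\tau_n}\sum_{j<n}V_j(n/\lambda_n)\le2^{-n}.
\end{equation}
Then $U_0=\sum_nV_n$ is the transform of some $F_0\in\calM_+$. By
\eqref{e:cutoff} and \eqref{e:choice}, the associated linear solution satisfies
\[
\frac{g_{\mu_n}(s)}{1+s/n}\le L(s/\lambda_n,\tau_n)\le g_{\mu_n}(s)+2^{1-n},
\qquad0<s\le n.
\]
Let $\mu\neq0$ be carried by $(0,1]$. If a subsequence of $\mu_n$ converges
weakly on $[0,1]$ to $\mu$, then Proposition~\ref{p:TV} gives
$F_{\tau_n}(\lambda_n\,dx)\to F^\mu_0$ along that subsequence. For the first
assertion, let $\mu_n$ run through the finite sums of positive rational point
masses at rational points of $(0,1)$, taking each infinitely often.

For the second, take $\mu_n=\mu$, with support in $[a_0,a_1]\subset(0,1)$.
Since $V_j(s)\le C_js^{a_0}$, we can satisfy \eqref{e:choice} with
$\lambda_n=e^{2\tau_n/a_0}$ by taking $\tau_n$ large. Let
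$0<p<a_0\kappa(a_1)/2$. For $a\in[a_0,a_1]$ we have $\psi_n(z)^a\le nz^p$, so
\[
V_n(s)\le\|\mu\|\,n\,e^{-(\kappa(a_1)-2p/a_0)\tau_n}s^p.
\]
As $\tau_n\ge n$, summation gives $U_0(s)\le Cs^p$. By \eqref{e:J},
$F_0((x,\infty))=O(x^{-p})$, and so $F_0$ has a finite moment of order $p/2$.
\end{proof}

\begin{remark}\label{r:sharp}
Take $\mu=\frac12(\delta_{1/3}+\delta_{2/3})$ in the last construction. By
Lemma~\ref{l:types} and \eqref{e:limits}, $\ell_{\tau_n}\to g_\mu$ and
$\gamma(\tau_n)\to\frac12$. The integrand in \eqref{e:most} therefore tends to
$\|F^\mu_0-F_{\star1/2}\|>0$ along the times $\tau_n$. So exceptional times do
occur under the hypothesis of Theorem~\ref{t:most}.
\end{remark}

\end{document}
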